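\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newenvironment{claims}{\begin{enumerate}[itemsep=0pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\df}[1]{\emph{#1}}
\tikzset{vertex/.style={circle,fill=black!60,inner sep=1.5pt},edge/.style={black!35,line width=1.5pt}}

\begin{document}

\begin{center}
{\LARGE Distance conditions in arbitrary dimension and the irreducible components of their solution sets}\\[5mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Prescribing general distances along the edges of a graph cuts out an algebraic set of point configurations in $\C^d$. For sparse graphs and $d=2$, Lubbes, Makhul, Schicho and Warren showed that its number of irreducible components is the product of the numbers of realizations of the maximal rigid subgraphs. They left the case $d\geq3$ open. We prove a product formula in every dimension under a codimension condition on stresses. We deduce it unconditionally for all graphs in the plane, for all graphs without a $K_5$ minor in 3-space, and for body-bar graphs in every dimension. For each $d\geq4$, we show that the rigid parts of a graph do not determine the components, even after all implied edges are added. Finally, we characterize the components for every graph and every dimension: two general realizations with the same edge lengths lie in the same component if and only if the rigidity matrix of their sum has maximal rank.

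\textbf{MSC Class:} 52C25, 70B15, 14D05, 05C10
\end{abstract}

\section{Introduction}

Consider the left graph in Figure~\ref{fig:intro} as a pyramid in 3-space whose quadrilateral base is not braced. If we fix general lengths for its eight edges, then the pyramid can still move, and its complex realizations form an irreducible set. The right graph has a tetrahedron glued to one face. Its realizations form two irreducible components, one for each orientation of the tetrahedron.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\node[vertex] (o) at (1.4,2.3) {};
\node[vertex] (a) at (2.2,0) {};
\node[vertex] (b) at (3,0.8) {};
\node[vertex] (c) at (1,0.8) {};
\node[vertex] (d) at (0,0) {};
\draw[edge] (a)--(b)--(c)--(d)--(a) (o)--(a) (o)--(b) (o)--(c) (o)--(d);
\end{scope}}
\node[vertex] (e) at (9.6,2) {};
\draw[edge] (e)--(o) (e)--(a) (e)--(b);
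\end{tikzpicture}
\caption{Two moving graphs in 3-space, with one and two components.}
\label{fig:intro}
\end{figure}

In this example, the component of a realization is determined by the shapes of the rigid subgraphs. The main result of \cite{LMSW} is that this holds for every sparse graph in the plane, and that these shapes can be chosen independently. The number of components is therefore a product of numbers of realizations. The same article observes that this formula fails in 3-space and poses its generalization to higher dimensions as an open problem \cite[\S6]{LMSW}.

We extend the formula to every dimension in Theorem~\ref{thm:product}, under the hypothesis that the subgraphs exert no forces on each other outside a set of codimension two. In the plane this hypothesis always holds for the maximal rigid subgraphs, by a short dimension count, so we recover the theorem of \cite{LMSW}. Theorem~\ref{thm:classes} also gives the formula for all graphs without a $K_5$ minor in 3-space, which include all planar graphs, and for body-bar graphs in every dimension.

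For arbitrary graphs the formula needs a correction, because a set of vertices may move as a rigid body without spanning a rigid subgraph. We call such a set a cluster. The natural conjecture is that the shapes of the clusters determine the component, and this does account for the counterexample in \cite[\S6]{LMSW}. Theorem~\ref{thm:counter} disproves the conjecture in every dimension $d\geq4$. In our example a point that is not a vertex keeps constant distances to $d$ vertices, and the orientation of the resulting simplex cannot change.

Theorem~\ref{thm:sum} gives a description of the components that needs no hypothesis on the graph or the dimension. It is a rank condition and is not combinatorial. We do not settle the cluster conjecture for $d=3$ and graphs that have a $K_5$ minor.

\subsection*{State of the art}

The closest earlier result is \cite[Theorem~1 and Corollary~1]{LMSW}. It is used in \cite{STW} to show that the genus of a planar configuration curve is odd or zero. Numbers of realizations of rigid graphs can be computed combinatorially in the plane \cite{CGGKLS,DGSTW}. Their divisibility and parity in higher dimensions are studied in \cite{DNS1,DNS2}. Pairs of planar realizations with equal edge lengths correspond to configurations of lines in 3-space \cite{Raz}, whose components are investigated in \cite{HMPS}. We are not aware of an earlier general count of components for flexible graphs in dimension $d\geq3$.

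We take the subgraph map from \cite{LMSW}, but replace the induction on fiber products by a variant of a criterion of Panyushev, Premet and Yakimova \cite[Theorem~1.1]{PPY}, which goes back to Skryabin. The hypersurfaces on which stresses appear were studied by White and Whiteley \cite{WW83,WW87} under the name of pure conditions. Our treatment of triangulations uses Whiteley's vertex splitting \cite{W90}. Graphs without a $K_5$ minor were shown to be generically stress free in 3-space by Nevo \cite{Nevo}. The counterexample uses the relation between bipartite frameworks and quadrics \cite{BR,W84}, and the proof of Theorem~\ref{thm:sum} starts from the classical averaging of equivalent frameworks (see \cite{CW}).

\subsection*{Overview}

The results are stated in \S\ref{sec:main}. We prove Theorem~\ref{thm:product} in \S\ref{sec:map} and apply it in \S\ref{sec:plane} and \S\ref{sec:minor} to obtain Theorem~\ref{thm:classes}. An algebraic lemma and a lemma on triangulations are deferred to Appendices~\ref{sec:euler} and~\ref{sec:edge}. The counterexample is constructed in \S\ref{sec:counter}, and Theorem~\ref{thm:sum} is proved in \S\ref{sec:sum}. In \S\ref{sec:three} we describe what remains open in 3-space.

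\section{Statements of the main results}
\label{sec:main}

\subsection*{Terminology needed for main results}

We fix $d\geq2$ and write $\langle x,y\rangle=\sum x_jy_j$ and $|x|^2=\langle x,x\rangle$ for $x,y\in\C^d$. The \df{transformation group} $T$ consists of the maps $x\mapsto Mx+b$ with $M\in \mathrm{SO}(d,\C)$ and $b\in\C^d$. A point of an irreducible variety is \df{general} if it lies outside a suitable proper closed subset.

Let $G=(V,E)$ be a finite simple graph. A \df{realization} is an element of $\C^{dV}:=(\C^d)^V$. The \df{edge map} is
\[
\cE_G\colon\C^{dV}\to\C^E,\qquad r\mapsto\bigl(|r_u-r_v|^2\bigr)_{uv\in E}.
\]
The closure $M_G$ of its image is irreducible, and $\rho(G):=\dim M_G$ is the \df{rank} of $G$. The \df{components of $G$} are the irreducible components of $\cE_G^{-1}(\lambda)$ for general $\lambda\in M_G$. We denote their number by $c(G)$. The graph is \df{independent} if $\rho(G)=|E|$, that is, if $M_G=\C^E$.

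The \df{rigidity matrix} $R_G(r)$ is half the Jacobian matrix of $\cE_G$ at $r$. We call $r$ \df{regular} if this matrix has rank $\rho(G)$. A \df{stress} at $r$ is a linear dependency among its rows, namely a vector $\omega\in\C^E$ such that $\sum_{u}\omega_{uv}(r_v-r_u)=0$ for all $v\in V$.

A pair $uv$ of vertices is \df{linked} if $\rho(G+uv)=\rho(G)$, and $G$ is \df{closed} if every linked pair is an edge. A \df{cluster} is a set of pairwise linked vertices. We call $G$ \df{rigid} if $V$ is a cluster. A maximal rigid subgraph is called \df{max-rigid}.

Two realizations $r$ and $s$ \df{agree on} $S\subset V$ if $t\circ r|_S=s|_S$ for some $t\in T$. Realizations in the same component agree on every cluster (Lemma~\ref{lem:cluster}). If the converse holds for all $r,s$ in a general fiber, then we say that \df{clusters separate the components}. The components of a rigid graph are $T$-orbits, so in this case $c(G)$ is the \df{number of realizations}. As in \cite{LMSW}, reflections are not factored out.

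Restricting realizations sends each component of $G$ into a component of any given subgraph. We say that subgraphs $G_i=(V_i,E_i)$, $i\in I$, \df{split} $G$ if the resulting map
\[
\{\text{components of }G\}\longrightarrow\prod_{i\in I}\{\text{components of }G_i\}
\]
is bijective. In this case $c(G)=\prod_i c(G_i)$. If moreover each $G_i$ is rigid, then two realizations in a general fiber lie in the same component if and only if they agree on each $V_i$. In particular, clusters then separate the components.

An \df{equilibrium load} on $S\subset V$ at $r$ is a vector $\alpha\in\C^{dV}$ that vanishes outside $S$ and satisfies $\sum_v\alpha_v=0$ and $\sum_v\alpha_v\wedge r_v=0$. A \df{body stress} for the subgraphs $G_i$ at $r$ is a family $(\alpha^i)_{i\in I}$ such that $\alpha^i$ is an equilibrium load on $V_i$ and $\sum_i\alpha^i=0$.

A \df{triangulation} is an edge-maximal planar graph with at least three vertices. We call it \df{prime} if it is $K_4$ or 4-connected. A \df{body-bar graph} consists of vertex-disjoint rigid graphs with more than $d$ vertices each, the \df{bodies}, together with pairwise vertex-disjoint edges between different bodies, the \df{bars}.

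\subsection*{Main results and examples}

\begin{theorem}
\label{thm:product}
Suppose that $G$ is the union of the subgraphs $G_i$, $i\in I$. If the realizations that admit a nonzero body stress form a set of codimension at least two in $\C^{dV}$, then the $G_i$ split $G$. In particular,
\[
c(G)=\prod_{i\in I}c(G_i).
\]
\end{theorem}

Part (a) of the next theorem, restricted to sparse graphs, is \cite[Theorem~1 and Corollary~1]{LMSW}. Our proof does not use those results.

\begin{theorem}
\label{thm:classes}
Let $G$ be a graph.
\begin{claims}
\item If $d=2$, then the max-rigid subgraphs split $G$.
\item If $d=3$ and $G$ has no $K_5$ minor, then the max-rigid subgraphs split $G$. The prime triangulations contained in $G$ split $G$ as well.
\item If $G$ is a body-bar graph, then it is split by the maximal rigid subgraphs among those induced by unions of bodies.
\item If $G$ is independent in dimension $d-1$, then $c(G)=1$ in dimension $d$.
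\end{claims}
\end{theorem}

\begin{example}
Remove one edge from the graph of an icosahedron. What remains is planar and contains no prime triangulation. By (b), its general configuration curve in 3-space is irreducible. The right graph in Figure~\ref{fig:intro} contains a single prime triangulation, so it has $c(K_4)=2$ components.\hfill$\vartriangleleft$
\end{example}

In \cite[\S6]{LMSW} the planar methods are expected to carry over when the max-rigid subgraphs partition the edge set. This condition does not suffice for the product formula.

\begin{example}
Let $d\geq3$ and $m=\binom{d+1}{2}$. Replace each edge $uv$ of $K_{d+1}$ by a copy of $K_{d+2}-uv$ with $d$ new vertices. Each copy is rigid with four realizations and can rotate about the line through $u$ and $v$. Hence these copies are the max-rigid subgraphs, and they partition the edge set. A choice of realization for each copy fixes the distances among the original $d+1$ vertices, which can then be placed in two ways up to $T$. Each copy can be attached to them in a connected family of ways. Thus $c(G)=2\cdot4^m$, whereas the product is $4^m$.\hfill$\vartriangleleft$
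\end{example}

In this example the extra factor comes from the cluster formed by the original vertices. In dimension at least four there need be no such explanation.

\begin{theorem}
\label{thm:counter}
For all $d\geq4$ and $k\geq1$, there exists a connected, independent and closed graph $G$ that does not contain $K_{d+1}$ and satisfies $c(G)\geq2^k$. Any two realizations in a general fiber of $\cE_G$ agree on every cluster, so clusters do not separate the components. For $d=4$ and $k=1$ there is such a graph with $15$ vertices and $49$ edges.
\end{theorem}

The last two results hold for every graph and every $d$.

\begin{theorem}
\label{thm:sum}
Let $C$ and $C'$ be irreducible components of $\cE_G^{-1}(\lambda)$, where $\lambda\in M_G$ is general. If $C=C'$, then $r+s$ is regular for general $(r,s)\in C\times C'$. If $C\neq C'$, then $r+s$ is not regular for any $(r,s)\in C\times C'$.
\end{theorem}

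\begin{corollary}
\label{cor:count}
Choose a set $F$ of non-edges such that $G'=G+F$ is rigid and $\rho(G')=\rho(G)+|F|$. Choose a general realization $r$ and then a general $\mu\in\C^F$. Let $m$ be the number of $T$-orbits in $\cE_{G'}^{-1}(\cE_G(r),\mu)$ that contain some $s$ for which $r+s$ is regular for $G$. Then
\[
c(G)=c(G')/m.
\]
\end{corollary}

\section{The subgraph map and body stresses}
\label{sec:map}

In this section we show that the subgraph map is critical exactly where a body stress exists. The map is homogeneous, and this allows us to deduce the irreducibility of its general fiber from the codimension of its critical locus.

We use two standard facts about a dominant morphism $f\colon X\to Y$ of irreducible varieties with $X$ smooth.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item A proper closed subset of $X$ contains no component of a general fiber.
\item Over a smooth dense open set $U\subset Y$, the map $f$ is smooth and factors as $f^{-1}(U)\to Z\to U$. Here $Z$ is irreducible, the second map is finite \'etale, and the first map has nonempty irreducible fibers. The function field of $Z$ is the algebraic closure of $\C(Y)$ in $\C(X)$.
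\end{enumerate}
The first is a dimension count. For the second, let $Z$ be the normalization of $Y$ in that field, and apply generic smoothness and \cite[9.7.7]{EGA}.

It follows that a general fiber of $\cE_G$ is smooth and consists of regular realizations. Its irreducible components are its connected components, and they are $T$-invariant because $T$ is connected.

By Witt's extension theorem, a general fiber of the edge map of $K_n$ is a single $T$-orbit with connected stabilizers if $n\leq d$. If $n>d$, then it consists of two $T$-orbits, which are exchanged by reflections.

\begin{lemma}
\label{lem:cluster}
Two realizations in the same component of $G$ agree on every cluster $S$.
\end{lemma}

\begin{proof}
At a regular realization, the row of a linked pair lies in the row space of the rigidity matrix. The distances within $S$ are therefore constant on each component $C$. By (F1), they form a general edge length assignment for the complete graph on $S$. The restriction of $C$ to $S$ is connected, so it lies in one $T$-orbit.
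\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $X=\C^{dV}\times T^I$ and $Y=\prod_i\C^{dV_i}$. The \df{subgraph map} of \cite{LMSW} is
\[
\cS\colon X\to Y,\qquad \bigl(r,(t_i)_i\bigr)\mapsto (t_i\circ r|_{V_i})_i.
\]
Write $t_i(x)=M_ix+b_i$, and identify a covector on $Y$ with a family of vectors $\beta^i\in\C^{dV_i}$. It annihilates the derivatives of $\cS$ along $T^I$ if and only if each $\beta^i$ is an equilibrium load at $t_i\circ r$. It annihilates the derivatives along $\C^{dV}$ if and only if $\sum_iM_i^{-1}\beta^i=0$. Together these conditions say that $(M_i^{-1}\beta^i)_i$ is a body stress at $r$. Thus $\cS$ is a submersion outside a set of codimension at least two.

Give the coordinates of $r$ and $b_i$ degree one, and the entries of $M_i$ degree zero. The coordinates of $\cS$ are then homogeneous of degree one. By Lemma~\ref{lem:euler} in Appendix~\ref{sec:euler}, there is a dense open set $Y^\circ\subset Y$ over which $\cS$ is smooth with nonempty irreducible fibers.

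The composition of $\cS$ with $\prod_i\cE_{G_i}$ sends $(r,(t_i)_i)$ to $(\cE_G(r)|_{E_i})_i$. It is dominant onto $\prod_iM_{G_i}$, so this product is identified with $M_G$. For general $\lambda\in M_G$, the map $\cS$ restricts to a map of smooth varieties
\[
\cE_G^{-1}(\lambda)\times T^I\longrightarrow\prod_i\cE_{G_i}^{-1}(\lambda|_{E_i}).
\]
By (F1), we lose no component on either side if we restrict to the part over $Y^\circ$. There the map is open and surjective with connected fibers, so it induces a bijection on components. Since $T$ is connected, this is the map in the definition of splitting.
\end{proof}

Let $\Sigma_G\subset\C^{dV}$ be the closed set of realizations that have a nonzero stress. We call $G$ \df{robust} if $\Sigma_G$ has codimension at least two.

\begin{lemma}
\label{lem:robust}
If $G$ is robust, then $c(G)=1$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:product} to the single edges and the isolated vertices of $G$. Outside a set of codimension $d$ the points $r_v$ are distinct. There an equilibrium load on an edge is a multiple of its row, so body stresses are just stresses.
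\end{proof}

We need two further elementary lemmas.

\begin{lemma}
\label{lem:glue}
If $G=G_1\cup G_2$ and $G_1\cap G_2$ is a complete graph with at most $d$ vertices, then $G_1$ and $G_2$ split $G$.
\end{lemma}

\begin{proof}
Let $F,F_1,F_2$ be the fibers for $G,G_1,G_2$ over a general $\lambda\in M_G$. The compatible realizations of $G_1\cap G_2$ form one orbit $T\cdot q$ with connected stabilizer $T_q$. Let $F^q\subset F$ consist of the realizations that extend $q$. Then $F\cong(T\times F^q)/T_q$, so the inclusion $F^q\subset F$ is bijective on connected components. The same holds for $F_1$ and $F_2$, and $F^q=F_1^q\times F_2^q$.
\end{proof}

\begin{lemma}
\label{lem:resolve}
If the points $r_v$ with $v\in S$ are affinely independent or affinely span $\C^d$, then every equilibrium load on $S$ is a linear combination of rows of the rigidity matrix of the complete graph on $S$.
\end{lemma}

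\begin{proof}
In the spanning case, choose an affine basis and use the edges to this basis to cancel the load at all other vertices. We may thus assume that the points are $r_0=0$ and linearly independent vectors $r_1,\ldots,r_k$. By Cartan's lemma, $\sum_i\alpha_i\wedge r_i=0$ means that $\alpha_i=\sum_js_{ij}r_j$ for $i\geq1$, with $(s_{ij})$ symmetric. So the equilibrium loads form a space of dimension $\binom{k+1}{2}$. The $\binom{k+1}{2}$ rows are independent and lie in this space.
\end{proof}

\section{Application to the plane and to body-bar graphs}
\label{sec:plane}

In this section we prove parts (a), (c) and (d) of Theorem~\ref{thm:classes}. In each case we show that no hypersurface consists of realizations with a nonzero body stress.

We use the rank form of the Henneberg extensions \cite[Lemma~11.1.1 and Theorem~11.1.7]{W96}.
\begin{enumerate}[label=(H)]
\item Adding a new vertex with $d$ neighbors raises the rank by $d$. Adding a new vertex with $d+1$ neighbors that do not form a cluster raises the rank by $d+1$.
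\end{enumerate}
For $d=2$ we also use the following consequences of the Geiringer--Laman theorem (see \cite{LY} and \cite[Chapter~4]{GSS}). The maximal clusters are the vertex sets $V_i$ of the max-rigid subgraphs, any two of them share at most one vertex, and $\rho(G)=\sum(2|V_i|-3)$, where the sum runs over the $V_i$ with $|V_i|\geq2$.

The next lemma is proved by passing to edge slopes, as in the theory of parallel redrawings \cite{W96}.

\begin{lemma}
\label{lem:slopes}
Let $d=2$ and let $H$ be a connected graph with $h$ vertices and $m\geq1$ edges. The injective realizations that have a stress with no zero entry form a set of codimension at least $2h-2-m$.
\end{lemma}

\begin{proof}
Orient the edges and let $(x_e,y_e)$ be the edge vectors. Our set is $\mathrm{GL}_2$-invariant, so it suffices to bound the part on which all $x_e\neq0$. Let $Z\subset\C^m$ be the cycle space of $H$, of dimension $m-h+1$. Products of vectors in $\C^m$ are taken entrywise. A vector $\omega$ is a stress if and only if $\phi=\omega x$ and $\sigma\phi$ both lie in $Z$, where $\sigma_e=y_e/x_e$.

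For $\sigma\in\C^m$, let $Z_\sigma=\{\phi\in Z:\sigma\phi\in Z\}$. Let $D_k$ be the set of those $\sigma$ for which $Z_\sigma$ has dimension $k$ and contains a vector with no zero entry. On pairs $(\sigma,\phi)$ with such a vector $\phi$, the map $(\sigma,\phi)\mapsto(\phi,\sigma\phi)\in Z\times Z$ is injective. Hence
\[
\dim D_k\leq2(m-h+1)-k.
\]
The realizations with slopes $\sigma$ satisfy the $m$ linear equations $y_e=\sigma_ex_e$, whose space of dependencies is $Z_\sigma$. For $\sigma\in D_k$ they thus lie in a space of dimension $2h-m+k$. Adding the two dimensions gives at most $m+2$, in an ambient space of dimension $2h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(a)]
Suppose that every point of an irreducible hypersurface $D$ has a nonzero body stress for the max-rigid subgraphs. If $|V_i|=3$, add a new vertex adjacent to two vertices of $V_i$. By (H), this enlarges $V_i$ and does not change the other maximal clusters. Body stresses extend by zero, so we may assume that no $V_i$ has three elements. We ignore isolated vertices.

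Let $r\in D$ be general. Its points are distinct and no four are collinear. By Lemma~\ref{lem:resolve}, there is a graph $G'_i$ on $V_i$ whose $2|V_i|-3$ rows at $r$ form a basis of the equilibrium loads on $V_i$. Each $G'_i$ is rigid. So $G'=\bigcup G'_i$ has the same linked pairs as $G$, and it is independent because it has $\rho(G)$ edges.

Expressing a body stress $(\alpha^i)_i$ in these bases gives a stress $\omega$ of $G'$ at $r$. Let $H$ be a connected component of its support, so that $\omega$ restricts to a stress of $H$. By Lemma~\ref{lem:slopes} and the generality of $r$, we have $|E(H)|\geq2|V(H)|-3$. Since $H$ is independent, it is rigid and therefore lies in a single $G'_i$. The rows of $G'_i$ at $r$ are independent, which is a contradiction. Thus $\omega=0$ and all $\alpha^i$ vanish. No such $D$ exists, and Theorem~\ref{thm:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(c)]
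Two rigid graphs that share at least $d$ vertices have a rigid union. The subgraphs in the statement are therefore disjoint, and we may take them as the bodies. We apply Theorem~\ref{thm:product} to the bodies and the bars.

An infinitesimal motion of body $i$ is given by a skew-symmetric matrix $B_i$ of size $d+1$. Writing $\hat r_v=(r_v,1)$, a bar $uv$ between bodies $i$ and $j$ imposes the linear equation
\begin{equation}
\label{eqn:bar}
\hat r_u^{\top}(B_i-B_j)\hat r_v=0.
\end{equation}
At an injective realization, body stresses correspond to dependencies among these equations. Put $N=\binom{d+1}{2}$. Tay's theorem \cite{Tay} states that for general endpoints the equations are independent if and only if every $k\geq2$ bodies span at most $N(k-1)$ bars. If $k$ bodies span $N(k-1)$ independent bars, then they form a rigid graph. By maximality of our bodies, every $k\geq2$ of them thus span fewer than $N(k-1)$ bars. So the equations are generically independent, and remain so after we add one further general bar.

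Suppose that they are dependent on an irreducible hypersurface $D$. Its equation involves an endpoint of some bar $uv$, say between bodies $i$ and $j$. Fix all points other than $r_u$ and $r_v$ in general position. The other bars give independent equations, and the differences $B_i-B_j$ of their solutions form a space $L$. We have $\dim L\geq2$, since two general bars between $i$ and $j$ can be added independently. Now $D$ cuts out a hypersurface of pairs $(r_u,r_v)$ on which $\hat r_u^\top B\hat r_v=0$ for all $B\in L$. A nonzero skew-symmetric matrix has rank at least two, so each of these nonzero polynomials is irreducible. Two of them are not proportional, and their common zeros have codimension at least two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(d)]
A stress at $r$ remains a stress if we delete the $j$-th coordinate of every point. Hence, for each $j$, the set $\Sigma_G$ lies in a hypersurface whose equation does not involve the $j$-th coordinates. The equation of a hypersurface in $\Sigma_G$ would then involve no variable at all. So $G$ is robust and Lemma~\ref{lem:robust} applies.
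\end{proof}

\section{Application to graphs without a \texorpdfstring{$K_5$}{K5} minor}
\label{sec:minor}

In this section $d=3$. We first show, by contracting edges, that a prime triangulation becomes robust when any edge is removed. Wagner's structure theorem then reduces Theorem~\ref{thm:classes}(b) to Lemmas~\ref{lem:robust} and~\ref{lem:glue}. We use Gluck's theorem \cite{Gluck} that triangulations are independent and rigid.

At a general point of an irreducible hypersurface in $\C^{3V}$, no three points are collinear and at most one quadruple is coplanar. The \df{Wagner graph} is the 8-cycle with its four long diagonals.

\begin{lemma}
\label{lem:small}
The triangle, $K_4$ minus an edge, the wheel with four spokes and the Wagner graph are robust.
\end{lemma}

\begin{proof}
Consider a nonzero stress at a general point of a hypersurface. Its support has minimum degree at least three, and a vertex of degree three is coplanar with its neighbors in the support. The first two graphs have no subgraph of minimum degree three. In the other two, the only such subgraph is the whole graph, and we obtain two different coplanar quadruples.
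\end{proof}

We write $H/uv$ for the simple graph obtained by merging $u$ into $v$.

\begin{lemma}
\label{lem:contract}
Let $uv$ be an edge of $H$ whose endpoints have exactly two common neighbors $x$ and $y$. Let $P\neq0$ be a polynomial whose zero set lies in $\Sigma_H$. Substitute $r_u=r_v+\varepsilon w$, write $r'$ for the points other than $r_u$, and expand
\[
P=\varepsilon^kP_0(w,r')+O(\varepsilon^{k+1})\quad\text{with}\quad P_0\neq0.
\]
Then every zero of $P_0$ satisfies $\det(w,r_x-r_v,r_y-r_v)=0$ or $r'\in\Sigma_{H/uv}$.
\end{lemma}

\begin{proof}
Divide the row $uv$ of the rigidity matrix by $\varepsilon$. The resulting matrix is polynomial in $(\varepsilon,w,r')$. Its rows are dependent at the zeros of $\varepsilon^{-k}P$ with $\varepsilon\neq0$, and these are dense among all zeros of $\varepsilon^{-k}P$. So at a zero of $P_0$ there is a nonzero dependency $\omega$ with $\varepsilon=0$.

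Adding the equations at $u$ and $v$ shows that $\omega$ induces a stress of $H/uv$ at $r'$, in which the coefficients of merged edges are added. Suppose that $r'\notin\Sigma_{H/uv}$. Then $\omega$ is supported on $uv,ux,vx,uy,vy$, with $\omega_{vx}=-\omega_{ux}$ and $\omega_{vy}=-\omega_{uy}$. The equation at $u$ reads
\[
\omega_{uv}\,w+\omega_{ux}(r_v-r_x)+\omega_{uy}(r_v-r_y)=0.
\]
Its coefficients are not all zero, so the determinant vanishes.
\end{proof}

\begin{proposition}
\label{prp:prime}
If $H$ is a prime triangulation and $e$ is an edge of $H$, then $H-e$ is robust.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of vertices. Lemma~\ref{lem:small} covers $K_4$, so let $H$ be 4-connected. Then $n\geq6$, every triangle is a face, and every edge lies in exactly two triangles.

We choose an edge $uv$, with faces $uvx$ and $uvy$ that do not contain $e$, such that $(H-e)/uv$ is robust. If $n=6$, then $H$ is the octahedron. We take the edge opposite to $e$ on the induced 4-cycle through $e$, so that $(H-e)/uv$ is the wheel with four spokes. If $n\geq7$, then Lemma~\ref{lem:edge} in Appendix~\ref{sec:edge} provides an edge for which $H/uv$ is 4-connected. In this case $(H-e)/uv$ is $H/uv$ minus an edge, and the induction hypothesis applies.

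Suppose that $\Sigma_{H-e}$ contains a hypersurface with irreducible equation $P$. Since $H-e$ is independent, this hypersurface is a component of $\Sigma_{H-e}$. It is therefore invariant under the connected group of affine maps of $\C^3$. So $P$ is homogeneous and invariant under translations and $\mathrm{SL}_3$. By the first fundamental theorem of invariant theory, $P$ is a form of some degree $m\geq1$ in the determinants $\det(r_a-r_v,r_b-r_v,r_c-r_v)$. In particular, $P$ has total degree $3m$ and degree at most $m$ in $r_u-r_v$.

Apply Lemma~\ref{lem:contract} to $H-e$ and $uv$. As $(H-e)/uv$ is robust, $P_0$ is a constant times a power of the irreducible polynomial $\det(w,r_x-r_v,r_y-r_v)$. Now $P_0$ has total degree $3m$ and degree $k$ in $w$, so the exponent is $m$ and $k=m$. The expansion of $P$ thus has no higher terms. It follows that $m=1$ and, up to a constant,
\[
P=\det(r_u-r_v,\;r_x-r_v,\;r_y-r_v).
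\]

The zero set of $P$ also lies in $\Sigma_H$. Apply Lemma~\ref{lem:contract} again, now to $H$ and the edge $ux$. The common neighbors of $u$ and $x$ are $v$ and some vertex $z$, and $z\neq y$ because $u$ has degree at least four. This time $P_0=\pm\det(w,r_v-r_x,r_y-r_x)$. This irreducible polynomial involves $w$ and is not proportional to $\det(w,r_v-r_x,r_z-r_x)$. The lemma therefore forces every realization of $H/ux$ to have a nonzero stress. But $H/ux$ is a triangulation, which contradicts Gluck's theorem.
\end{proof}

Wagner's theorem \cite[Theorem~7.3.4]{Diestel} states that an edge-maximal graph without a $K_5$ minor, with at least four vertices, is built from triangulations and Wagner graphs by repeatedly pasting along triangles and edges. We cut the triangulations further along their separating triangles. This gives a tree-decomposition whose \df{parts} are prime triangulations, triangles or Wagner graphs, and in which adjacent parts meet in a complete graph with at most three vertices.

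\begin{lemma}
\label{lem:part}
Let $\widehat G$ be a graph with such a tree-decomposition. A spanning subgraph $G\subset\widehat G$ that is not robust contains a part that is a prime triangulation.
\end{lemma}

\begin{proof}
Let $D\subset\Sigma_G$ be an irreducible hypersurface, and let $\omega\neq0$ be a stress of $G$ at a general $r\in D$. We regard $\omega$ as a stress of $\widehat G$ and claim that it is a sum of stresses of the parts. Take a leaf of the tree. The rows of the edges of this part, weighted by $\omega$, add up to an equilibrium load on the complete graph along which it is attached. Those points are affinely independent. By Lemma~\ref{lem:resolve}, we can subtract a stress of the leaf so that the remainder is supported on the other parts. The claim follows by induction.

If a part $H$ contributes a nonzero stress, then $D$ is the preimage of a component of $\Sigma_H$, because $r$ is general and $H$ is independent. So $H$ is prime by Lemma~\ref{lem:small}, and the equation of $D$ involves only vertices of $H$. If two parts contributed, then this equation would involve at most three points. That is impossible, since $D$ is affinely invariant and the non-collinear triples form one affine orbit whose complement has codimension two.

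Hence $\omega$ is a stress of a single prime part $H$. By Proposition~\ref{prp:prime}, it vanishes on no edge of $H$. Thus $H\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
We show by induction on $|V|$ that the prime triangulations in $G$ split $G$. Suppose first that $G$ is robust, which includes the case $|V|\leq3$. Then $c(G)=1$. Moreover, $G$ contains no prime triangulation, as otherwise Lemma~\ref{lem:cluster} would put mirror images in different components.

Otherwise, extend $G$ to an edge-maximal graph $\widehat G$ on $V$ without a $K_5$ minor. By Lemma~\ref{lem:part}, $G$ contains a prime part $H$. If $V(H)=V$, then $G=H$. All triangles of $H$ are faces, so $H$ contains no other prime triangulation and we are done.

If $V(H)\neq V$, then some branch of the tree at $H$ contains a vertex outside $H$. This gives $G=G_1\cup G_2$, where both graphs have fewer vertices than $G$ and $G_1\cap G_2$ is a complete subgraph of $H$ with at most three vertices. A prime triangulation has at least four vertices and cannot be separated by three. So each one in $G$ lies in exactly one of $G_1$ and $G_2$. We conclude by Lemma~\ref{lem:glue} and the induction hypothesis.

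Finally, each prime triangulation in $G$ lies in exactly one max-rigid subgraph, because rigid graphs that share three vertices have a rigid union. Applying the assertion just proved to $G$ and to each max-rigid subgraph shows that the latter split $G$.
\end{proof}

\section{Components that no cluster detects}
\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Let $A=\{1,\ldots,6\}$ and let $B$ be a set of five further vertices. We define three graphs.
\begin{itemize}[itemsep=0pt]
\item $G_0$ is the complete bipartite graph between $A$ and $B$, plus the edge $12$.
\item $G_1$ is $G_0$ with two new adjacent vertices $p_1,p_2$, each joined to $3,4,5,6$.
\item $G_2$ is $G_1$ with two new adjacent vertices $q_1,q_2$, each joined to $1,2,p_1,p_2$.
\end{itemize}
The graph $G_2$ is shown in Figure~\ref{fig:counter}. It has 15 vertices and 49 edges, and it contains no $K_5$. We first show that it is closed for $d=4$, and then that it has at least two components.

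\begin{figure}[!ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,inner sep=6pt}]
\node[box] (B) at (0,0) {$B$};
\node[box] (L) at (-2.6,1.3) {$1$ --- $2$};
\node[box] (R) at (2.6,1.3) {$3\quad4\quad5\quad6$};
\node[box] (Q) at (-1.6,3) {$q_1$ --- $q_2$};
\node[box] (P) at (1.6,3) {$p_1$ --- $p_2$};
\draw[black!35,line width=3pt] (B)--(L)--(Q)--(P)--(R)--(B);
\end{tikzpicture}
\caption{The graph $G_2$. A thick line stands for all edges between two boxes.}
\label{fig:counter}
\end{figure}

\begin{lemma}
\label{lem:quadric}
Let $K$ be a complete bipartite graph with $n$ vertices, and let $F$ be a set of non-edges that together have at most $d+1$ endpoints. If $n+|F|\leq\binom{d+2}{2}$, then $\rho(K+F)=\rho(K)+|F|$.
\end{lemma}

\begin{proof}
Let $r$ be general. The vertices and edge midpoints of a simplex impose independent conditions on the $\binom{d+2}{2}$-dimensional space of polynomials of degree at most two. Each further general point imposes a new condition as long as a nonzero polynomial remains. So for each pair in $F$ there is such a polynomial $f$ that vanishes at all $r_v$ and at the midpoints of the other pairs in $F$, but not at the midpoint of the given pair.

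Assign the velocity $\nabla f(r_v)$ to the vertices on one side of $K$, and $-\nabla f(r_v)$ to those on the other. Since $f(r_u)=f(r_v)=0$, we have
\begin{align*}
\langle r_u-r_v,\nabla f(r_u)+\nabla f(r_v)\rangle&=0,\\
\langle r_u-r_v,\nabla f(r_u)-\nabla f(r_v)\rangle&=-8f\bigl(\tfrac12(r_u+r_v)\bigr).
\end{align*}
Thus this velocity is annihilated by all rows of $R_{K+F}(r)$ except the row of the given pair.
\end{proof}

For a vertex set $S$ in a graph $H$, let $\delta_H(S)$ be the increase in rank when all edges within $S$ are added. Thus $S$ is a cluster if and only if $\delta_H(S)=0$, and adding an edge to $H$ lowers $\delta_H(S)$ by at most one. By (H), adding a vertex of degree $d$ does not change $\delta_H(S)$.

\begin{lemma}
\label{lem:attach}
Let $H$ be closed and let $S$ be a set of $d$ vertices with $\delta_H(S)\geq2$. Let $H'$ be $H$ with two new adjacent vertices $p,p'$, each joined to all of $S$. Then $H'$ is closed and $\rho(H')=\rho(H)+2d+1$.
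\end{lemma}

\begin{proof}
Put $H_1=H'-p'$. We have $\delta_{H_1}(S)\geq2$, so (H) gives the rank of $H'$. Let $uv$ be a non-edge of $H'$. By symmetry we may assume that $p'\notin\{u,v\}$.

This pair is not linked in $H_1$. If both ends lie in $H$, then this follows from (H) because $H$ is closed. If $u=p$, then it follows from (H) because $S\cup\{v\}$ is not a cluster of $H$.

The set $S$ is not a cluster of $H_1$ or of $H_1+uv$. So adding $p'$ raises both ranks by $d+1$, and $uv$ is not linked in $H'$.
\end{proof}

\begin{proposition}
\label{prp:closed}
For $d=4$, the graph $G_2$ is independent and closed.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:quadric} to $K_{6,5}$ with $F=\{12,uv\}$, where $uv$ is any non-edge of $G_0$. It shows that $G_0$ is closed and that $\rho(G_0)=\rho(K_{6,5})+1$. In particular, $B$ is not a cluster in any subgraph of $G_0$. Adding the vertices of $A$ one at a time, we get $\rho(K_{6,5})=30$ from (H). Thus $\rho(G_0)=31$.

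With $F=\{12,34,35\}$, the same lemma gives $\delta_{G_0}(S)\geq2$ for $S=\{3,4,5,6\}$. By Lemma~\ref{lem:attach}, $G_1$ is closed and has rank 40.

Let $H$ be $G_0$ with $p_1$ and $p_2$ each joined to $S\cup\{1\}$. After adding $p_1$, the set $S$ is still not a cluster, so $\rho(H)=41$ by (H). Moreover, $H$ is a subgraph of $K+12$, where $K$ is the complete bipartite graph between $A$ and $B\cup\{p_1,p_2\}$. Lemma~\ref{lem:quadric} with $F=\{12,p_1p_2\}$ shows that $p_1p_2$ is not linked in $K+12$, and hence not in $H$. Therefore
\[
\rho(G_1+1p_1+1p_2)=\rho(H+p_1p_2)=42,
\]
so that $\delta_{G_1}(\{1,2,p_1,p_2\})\geq2$. By Lemma~\ref{lem:attach}, $G_2$ is closed and has rank 49.
\end{proof}

\begin{proposition}
\label{prp:hidden}
Let $d\geq4$, and let $G$ be $G_2$ together with a set $W$ of $d-4$ new vertices that are adjacent to all other vertices. A general realization of $G$ in $\C^d$ and its mirror image lie in different components.
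\end{proposition}

\begin{proof}
We write $\ell_{uv}=|r_u-r_v|^2$ and let $\mathbb K$ be the field of rational functions on $\C^{dV}$ generated by the $\ell_{uv}$ for the edges $uv$ of $G$. Put $A'=A\cup W$ and $B'=B\cup W$. These sets have $d+2$ and $d+1$ elements, and $\ell_{ab}\in\mathbb K$ for all $a\in A'$ and $b\in B'$.

If $\sum_{a\in A'}\gamma_a=0$, then
\[
y\mapsto\sum_{a\in A'}\gamma_a|r_a-y|^2=\sum_{a\in A'}\gamma_a|r_a|^2-2\Bigl\langle\sum_{a\in A'}\gamma_ar_a,\;y\Bigr\rangle
\]
is an affine function. It is constant if and only if $\sum\gamma_ar_a=0$, and also if and only if it is constant on the affine basis $(r_b)_{b\in B'}$. The general points indexed by $A'$ have a unique affine dependency $\gamma$ with $\gamma_1+\gamma_2=1$. Let $\kappa$ be the corresponding constant. Then $(\gamma,\kappa)$ is the unique solution of the linear system
\[
\sum_{a\in A'}\gamma_a=0,\qquad\gamma_1+\gamma_2=1,\qquad\sum_{a\in A'}\gamma_a\ell_{ab}=\kappa\quad(b\in B').
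\]
Hence $\kappa$ and all $\gamma_a$ lie in $\mathbb K$.

Consider the point $x=\gamma_1r_1+\gamma_2r_2$. For all $y\in\C^d$,
\[
|x-y|^2+\gamma_1\gamma_2\ell_{12}
=\gamma_1|r_1-y|^2+\gamma_2|r_2-y|^2
=\kappa-\sum_{a\in A'\setminus\{1,2\}}\gamma_a|r_a-y|^2.
\]
The middle expression lies in $\mathbb K$ if $y=r_v$ with $v\in\{q_1,q_2\}\cup W$. The last expression lies in $\mathbb K$ if $y=r_v$ with $v\in\{p_1,p_2\}$. The set $Q=\{p_1,p_2,q_1,q_2\}\cup W$ spans a complete graph on $d$ vertices. So all squared distances among $x$ and the points of $Q$ lie in $\mathbb K$. By the Gram determinant, the rational function
\[
\nu=\det(r_v-x)_{v\in Q}
\]
satisfies $\nu^2\in\mathbb K$. It is nonzero, since $x$ lies outside the affine span of $W$ and does not depend on the other four points of $Q$.

Thus $\nu^2$ is a nonzero constant on a general fiber of $\cE_G$, and $\nu$ is constant on each component, wherever it is defined. A reflection preserves the fiber and changes the sign of $\nu$.
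\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Glue $k$ copies of $G_2$ at one common vertex. The rank is additive under this gluing, and a pair of vertices from different copies is not linked because one copy can be rotated about the common vertex. By Proposition~\ref{prp:closed}, the result is independent and closed in dimension four.

Now add $d-4$ vertices that are adjacent to all others. Whiteley's coning theorem \cite{W83} states that the rank of the cone over $H$ in dimension $j+1$ is $|V(H)|$ plus the rank of $H$ in dimension $j$. So the resulting graph $G$ is independent and closed in dimension $d$. It contains no $K_{d+1}$. Its clusters are therefore complete subgraphs with at most $d$ vertices, and any two realizations in a general fiber agree on them.

The graph $G$ consists of $k$ copies of the graph in Proposition~\ref{prp:hidden}, glued along $K_{d-3}$. By Lemma~\ref{lem:glue}, we have $c(G)\geq2^k$.
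\end{proof}

\section{Sums of realizations}
\label{sec:sum}

In this section $G$ and $d$ are arbitrary. The condition that two realizations have equal edge lengths is linear in their difference once their sum is fixed. This singles out one irreducible family of pairs, and we identify it with the pairs that lie in a common component.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Apply (F2) to $\cE_G\colon\C^{dV}\to M_G$ to obtain $X^\circ=\cE_G^{-1}(U)\to Z\to U$. We take $\lambda\in U$, so that the components of its fiber are fibers of $X^\circ\to Z$.

If $r\in C=C'$, then $r+r$ is regular. Regularity is an open condition and $C\times C$ is irreducible, which proves the first assertion.

For all $a,b\in\C^{dV}$, we have
\[
\cE_G(a+b)-\cE_G(a-b)=4R_G(a)\,b.
\]
Hence the pairs $(r,s)$ with equal edge lengths and regular sum are the pairs $(a+b,a-b)$ with $a$ regular and $b\in\ker R_G(a)$. They form a vector bundle over the irreducible set of regular realizations. Its open subset $N$ of pairs with $r,s\in X^\circ$ is therefore irreducible, and it contains the pairs $(r,r)$.

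Consider the natural map $N\to Z\times_UZ$. The diagonal of $Z\times_UZ$ is open and closed, because $Z\to U$ is finite \'etale. The image of $N$ is connected and meets the diagonal, so it lies in the diagonal. Thus the two members of any pair in $N$ lie in the same component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The rank condition gives $M_{G'}=M_G\times\C^F$. With the notation above, the lengths of the pairs in $F$ then define a dominant map $X^\circ\to Z\times\C^F$. Let $m'$ be the number of components of its general fiber. These components are $T$-orbits, since $G'$ is rigid. Each of the $c(G)$ components of $G$ thus contains $m'$ orbits with lengths $\mu$ on $F$, and $c(G')=c(G)\,m'$.

Let $C$ be the component of $r$. By Theorem~\ref{thm:sum}, no orbit outside $C$ is counted by $m$. The points $s\in C$ for which $r+s$ is not regular form a closed subset that misses $r$. By (F1) applied to $C\to\C^F$, this subset contains none of the $m'$ orbits in $C$. Hence $m=m'$.
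\end{proof}

\section{On the three-dimensional setting}
\label{sec:three}

Clusters separate the components of all graphs for $d=2$, and fail to do so for every $d\geq4$. For $d=3$ we have proved this property only for the graphs in Theorem~\ref{thm:classes}(b)--(d). The graph $K_{5,4}$ shows where both of our methods stop.

On the one hand, the three-dimensional analog of $G_0$ is $K_{5,4}$ plus an edge. By Lemma~\ref{lem:quadric} and (H), it has rank $21=3\cdot9-6$. It is thus already rigid, and the construction of \S\ref{sec:counter} has no room to move.

On the other hand, $K_{5,4}$ is closed by Lemma~\ref{lem:quadric} and has no cluster with three vertices, yet it is not robust. Indeed, if its four-vertex side is coplanar, then both sides have affine dependencies $\gamma$ and $\gamma'$, and $\omega_{ab}=\gamma_a\gamma'_b$ is a stress.

Even the rank function in 3-space has only a conjectured combinatorial description (see \cite{JJV}). We do not know whether clusters separate the components of every graph when $d=3$.

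\appendix

\section{Homogeneous maps with a small critical locus}
\label{sec:euler}

For homogeneous polynomials on a vector space, the following lemma is \cite[Theorem~1.1]{PPY}. We need a version that allows functions of degree zero, and we include a proof.

\begin{lemma}
\label{lem:euler}
Let $X$ be a smooth irreducible affine variety whose coordinate ring is graded by the nonnegative integers. Let $y_1,\ldots,y_n\in\C[X]$ be homogeneous of degree one, with differentials that are linearly independent outside a closed set of codimension at least two. Then $y\colon X\to\C^n$ is dominant and its general fiber is irreducible.
\end{lemma}

\begin{proof}
The map is dominant because it is a submersion somewhere. Let $A\subset\C[X]$ be the ring of elements that are algebraic over $\C(y)$. It is stable under the action of $\C^*$ defined by the grading, so it is graded. We claim that $A=\C[y]$.

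Let $f\in A$ be homogeneous of degree $k$. Differentiating its minimal polynomial gives
\[
df=\sum_jf_j\,dy_j\quad\text{with}\quad f_j\in\C(y,f).
\]
The $f_j$ are regular wherever the $dy_j$ are independent. By the codimension hypothesis and the smoothness of $X$, they are regular everywhere. Hence $f_j\in A$, and $f_j$ is homogeneous of degree $k-1$.

If $k=0$, then all $f_j$ vanish and $f$ is constant. If $k>0$, we evaluate the above identity on the vector field that generates the $\C^*$-action and obtain $kf=\sum_jf_jy_j$. The claim follows by induction on $k$.

An element of $\C(X)$ that is algebraic over $\C(y)$ becomes integral over $\C[y]$ after multiplication by a nonzero element of $\C[y]$. It then lies in $A$, because $X$ is normal. So $\C(y)$ is algebraically closed in $\C(X)$, and (F2) shows that the general fiber is irreducible.
\end{proof}

\section{Contractible edges in triangulations}
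\label{sec:edge}

Lemmas of the following kind are known; see for instance \cite{JT}. We prove the version that we use.

\begin{lemma}
\label{lem:edge}
Let $H$ be a 4-connected triangulation with at least seven vertices, and let $e$ be an edge. There is an edge $uv$ such that neither face at $uv$ contains $e$ and $H/uv$ is 4-connected.
\end{lemma}

\begin{proof}
A triangulation with at least five vertices is 4-connected if and only if every triangle is a face. A non-facial triangle of $H/uv$ can only come from an induced 4-cycle through $uv$. So it suffices to find an edge that lies in no induced 4-cycle and whose faces avoid $e$. This is immediate if $H$ has no induced 4-cycle.

Otherwise, embed $H$ in the sphere. Each induced 4-cycle bounds two open discs. Both contain vertices, and at least one is disjoint from $e$. Choose an induced 4-cycle $C$ and such a disc $D$, disjoint from $e$, with as few vertices in $D$ as possible.

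Suppose that $D$ contains adjacent vertices $u$ and $v$. Since $C$ has no chord, an induced 4-cycle through $uv$ lies in the closure of $D$. It would bound a disc in $D$ with fewer vertices, so there is none. Every edge of the two faces at $uv$ has an endpoint in $D$ and thus differs from $e$.

Now suppose that no two vertices in $D$ are adjacent. A vertex $u\in D$ has degree at least four, so its neighbors are the vertices $a_1,a_2,a_3,a_4$ of $C$, in cyclic order. An induced 4-cycle through $ua_1$ or $ua_3$ requires a common neighbor of $a_1$ and $a_3$ outside the closure of $D$. The same holds for $a_2$ and $a_4$. If both pairs had such a neighbor, then these neighbors would coincide by planarity. Then $H$ would contain an octahedron, all of whose triangles are faces, and so $H$ would have only six vertices.

We may thus assume that $ua_1$ and $ua_3$ lie in no induced 4-cycle. The edge $e$ is not incident to $u$. The faces at $ua_1$ and the faces at $ua_3$ have no edge of $C$ in common, so one of these two edges is as required.
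\end{proof}

\end{document}
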